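# Exact mobility edges and unavoidable intermediate phases in duality-breaking non-Hermitian quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mobility edges (MEs) of quasiperiodic rings with nonreciprocity $g\ne0$, imaginary phase $h$, and a potential that is an arbitrary polynomial in a cosine. The ME equations are exact at every coupling. Away from their solutions, the fractal dimension of every eigenstate is proved to tend to 0 or 1. We then show that every potential other than a single harmonic has an intermediate phase. On each line $g-h=\mathrm{const}$, apart from at most countably many $h$, localized and extended states coexist in positive fractions over an interval of potential strengths. The proof rests on a continuation principle for Floquet multipliers in the complex energy plane. For weak duality breaking we obtain an explicit ME, which corrects the ansatz of Jiang, Xu and Pan and explains its accuracy.

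*Keywords*: Anderson transition, mobility edge, non-Hermitian quasicrystal, Lyapunov exponent

## 1. Introduction

A one-dimensional quasiperiodic lattice can support both extended and localized states. In the self-dual Aubry-André-Harper (AAH) model, all states change character at the same coupling. Other potentials may produce an energy-dependent transition, or mobility edge (ME). Closed formulas exist for special families such as the Ganeshan-Pixley-Das Sarma (GPD) model [1]. For general potentials, MEs have been estimated from hidden dualities of periodic approximants [2,3].

Non-Hermitian (NH) quasicrystals add a nonreciprocity $g$ and an imaginary phase $h$. For the potential $V\cos\theta\,[1+\sum_m\alpha_m\cos^m\theta]$ at $g=h$, Jiang, Xu and Pan [4] adapted the ansatz of Vu and Das Sarma [3] and proposed

$$\frac2V\simeq1+\sum_{m=1}^M\alpha_m\Big(\frac{E_R}2\Big)^m,\qquad E=E_R+iE_I. \tag{1}$$

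They observed an intermediate phase numerically in several examples and reported errors of up to about ten percent.

The closest analytical work builds on Avila's global theory [5], which also gives Hermitian examples of coexistence near the critical AAH model. Liu, Zhou and Chen [6] located NH transitions by comparing the Lyapunov exponent with $|g|$. Wang, Wang, You and Zhou [7] characterized the spectrum of the infinite chain in the same terms. Ge, Jitomirskaya, You and Zhou [8] identified the turning points of the complexified exponent with the exponents of the dual model. Recent papers treat a GPD extension with both kinds of non-Hermiticity [9] and a chain with second-neighbor hopping [10]. To our knowledge, none of these works decides whether a given polynomial potential must have an intermediate phase.

Here we answer this question for the whole class of Ref. [4]. Theorem 1 replaces Eq. (1) by exact equations and classifies the eigenstates of the finite rings. Theorem 2, the main result, shows that only single harmonics avoid an intermediate phase. Neither theorem assumes small $\alpha_m$ or $g=h$. Theorem 3 evaluates the ME explicitly for weak duality breaking.

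Section 2 defines the model and collects the results we quote. Section 3 derives the exact ME. Section 4 proves the rigidity properties used in Sec. 5 to establish the intermediate phase. Section 6 makes the comparison with Eq. (1), and Sec. 7 concludes.

## 2. The model Hamiltonian

On a ring of $L$ sites, let

$$(H\psi)_j=e^{g}\psi_{j+1}+e^{-g}\psi_{j-1}+W(\theta+2\pi jp/L)\psi_j,\qquad\theta=\phi+ih, \tag{2}$$

$$W(\theta)=V\cos\theta\,Q(\cos\theta)=\sum_{|k|\le d}v_ke^{ik\theta},\qquad Q(x)=1+\sum_{m=1}^M\alpha_mx^m .$$

Here $V>0$, the $\alpha_m$ are real, $\alpha_M\ne0$, $d=M+1\ge2$ and $v_d=V\alpha_M/2^d$. By reflection and complex conjugation we take $g>0$ and $h\ge0$. The phase $\phi$ is arbitrary. We call $W$ a *single harmonic* if $v_k=0$ for $0<k<d$.

The fractions $p/L$ are the convergents of a Diophantine number $\beta$, meaning $\operatorname{dist}(n\beta,\mathbb Z)\ge c|n|^{-\tau}$ for $n\neq0$. The golden mean has $\tau=1$. We write $b=2\pi\beta$, and $\langle\cdot\rangle$ denotes an average over the real part of a phase. A normalized eigenvector has inverse participation ratio $\mathrm{IPR}=\sum_j|\psi_j|^4$ and fractal dimension $\Gamma=-\ln\mathrm{IPR}/\ln L$.

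The sequence $u_j=e^{gj}\psi_j$ is propagated by

$$A(\theta)=\begin{pmatrix}E-W(\theta)&-1\\1&0\end{pmatrix}.$$

Let $A_n$ be the $n$-step product. At frequency $p/L$, eigenvectors of $H$ correspond to eigenvectors of $A_L$ with eigenvalue $e^{gL}$, and

$$\det(E-H)=\operatorname{tr}A_L-2\cosh gL,\qquad \operatorname{tr}A_L=\sum_{|k|\le d}c_k^{(L)}(E)\,e^{-ikL\theta}. \tag{3}$$

The $c_k^{(L)}$ are polynomials in $E$. Let $\gamma(E,y)$ be the Lyapunov exponent of $A$ at frequency $\beta$ and height $\operatorname{Im}\theta=y$.

### 2.1. Quoted results

We use four facts about invertible analytic cocycles $B$.

**(A)** All Lyapunov exponents are jointly continuous in the cocycle and the frequency at irrational frequencies [11, Theorem 1.5]. If the top exponent is $\lambda$, then $\|B_n\|\le C_\epsilon e^{n(\lambda+\epsilon)}$ at every phase [12]. By submultiplicativity, this bound is uniform for nearby cocycles and frequencies.

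**(B)** Suppose the $k$th exponent exceeds the next one, and the sum of the first $k$ is locally affine in the height. Then the corresponding splitting is dominated [11, Theorem 1.2]. A dominated splitting persists and varies continuously under small changes of cocycle and frequency. It is holomorphic in the phase and in holomorphic parameters.

**(C)** Let $S$ be translation of the phase by $b$. Let $\operatorname{Det}T$ be the Fuglede-Kadison determinant, the exponential of the trace per site of $\ln|T|$. It is multiplicative, and [13, Theorem 9]

$$\ln\operatorname{Det}(B-\mu S)=\sum_a\max\{\lambda_a(B),\ln|\mu|\}.$$

**(D)** If the frequency is within $q^{-2}$ of a reduced fraction with large denominator $q$, and $n>C\epsilon^{-2}q$, then $n^{-1}\ln\|A_n\|$ is within $\epsilon$ of its mean outside a set of phases of measure $e^{-c\epsilon q}$ [14, Lemma 4]. The proof uses only that this function is bounded, subharmonic and almost invariant. It therefore applies to complex $E$ and $\theta$, locally uniformly.

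Suppose the top direction of $B$ is dominated, with rank-one projection $P(x)$. The kernels of $P(x)$ along the phase circle fill a null set. For a generic constant vector $\xi$, the periodic vector $e(x)=P(x)\xi$ therefore has no zeros in a strip around that circle. Hence

$$B(x)e(x)=e^{-ikx+F(x)}e(x+b), \tag{4}$$

with $k\in\mathbb Z$ and $F$ periodic and holomorphic. This form is uniform for nearby parameters and frequencies. The top exponent at height $y$ is $ky+\operatorname{Re}\langle F\rangle$.

### 2.2. Branches of the Lyapunov exponent

Let $\hat A(x)$ be the $2d\times2d$ transfer matrix of the dual equation

$$\sum_kv_k\chi_{n+k}+2\cos(x+nb)\chi_n=E\chi_n .$$

Denote its exponents at $\operatorname{Im}x=t$ by $\lambda_1(E,t)\ge\dots\ge\lambda_{2d}(E,t)$.

The operator $X=e^{-t}S+e^tS^{-1}+W(\phi+iy)-E$ is a Laurent polynomial both in $S$ and in $e^{-i\phi}$. Elementary row and column operations put either polynomial in companion form. Applying (C) in both ways gives

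$$\ln\operatorname{Det}X=\max\{\gamma(E,y),|t|\}=\ln|v_d|-dy+\sum_{a=1}^{2d}\max\{\lambda_a(E,t),y\}. \tag{5}$$

At $t=0$ this is the formula of Ref. [8]. It shows that $\gamma(E,\cdot)$ is convex and piecewise affine, with integer slopes and kinks at $\lambda_a(E):=\lambda_a(E,0)$. It is even because $W$ is even, so $\lambda_{2d+1-a}=-\lambda_a$. For $y\ge0$,

$$\gamma(E,y)=\max_{0\le k\le d}\{\ell_k(E)+ky\},\qquad \ell_k=\ln|v_d|+\sum_{a\le d-k}\lambda_a . \tag{6}$$

The *branches* $\ell_k$ are continuous, subharmonic and invariant under $E\to\bar E$. The last one is the constant $\ell_d=\ln|v_d|$. Since $\gamma\ge\ell_0$, Eq. (5) also gives

$$\lambda_a(E,t)=\lambda_a(E)\qquad\text{for }|t|\le\ell_0(E). \tag{7}$$

Call $(E,y)$ *regular* if $\gamma(E,\cdot)$ is positive and affine near $y$. By (B) and Eq. (4), this is equivalent to uniform hyperbolicity and is an open condition. Let $\Omega_k$ be the set of energies that are regular with slope $k$ at some height. By Eq. (4), $\Omega_k$ is open and $\ell_k$ is harmonic on it.

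The branch $\ell_0$ is the exponent of the Hermitian chain. By the Thouless formula, it is the logarithmic potential of a continuous measure whose support is the Hermitian spectrum $\Sigma\subset\mathbb R$. By Johnson's theorem, $(E,0)$ is regular exactly when $E\notin\Sigma$. In particular, $\ell_0>0$ and $\lambda_d>0$ off the real axis.

## 3. Exact mobility edge

Define the compact *ME set*

$$\mathcal M=\{E:\ \gamma(E,h)=g\text{ and }(E,h)\text{ is not regular}\}.$$

For $h>0$, it consists of the energies at which, for some $j<k$,

$$\ell_j(E)+jh=\ell_k(E)+kh=g=\max_i\{\ell_i(E)+ih\}. \tag{8}$$

If $j$ and $k$ are chosen as the left and right slopes at $h$, then $E\in\Omega_j\cap\Omega_k$.

**Theorem 1.** *Consider normalized eigenvectors of (2) whose eigenvalues tend to $E_*$ as $L\to\infty$. Exactly one of the following holds.*

*(a) $\gamma(E_*,h)>g$. Then $|\psi_j|\le1/L$ outside $C(\ln L)^\tau$ sites, and $\Gamma\to0$.*

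*(b) $(E_*,h)$ is regular. Then $\gamma(E_*,h)=g$, the IPR is of order $1/L$, and $\Gamma\to1$.*

*(c) $E_*\in\mathcal M$.*

*The branches in Eq. (8) are determined by the polynomials in Eq. (3). Locally uniformly on $\Omega_k$,*

$$\ell_k(E)=L^{-1}\ln|c_k^{(L)}(E)|+O(L^{-2}). \tag{9}$$

*Proof.* Put $\gamma_*=\gamma(E_*,h)$. Since $\|A_L\|\ge e^{gL}$, (A) gives $\gamma_*\ge g$. The three cases are therefore exhaustive.

*Regular energies.* Use Eq. (4) at frequency $p/L$. If $L\nmid n$, then $\operatorname{dist}(np/L,\mathbb Z)\ge c'|n|^{-\tau}$. For $|n|<L$ this follows from $|\beta-p/L|<L^{-2}$, and for $|n|>L$ from the lower bound $1/L$. Dividing Fourier coefficients, we can thus write

$$F=F_*+G(\cdot+2\pi p/L)-G,$$

where $G$ is bounded uniformly in $L$. The function $F_*=\langle F\rangle+O(e^{-cL})$ contains the harmonics divisible by $L$ and is constant along the ring.

The expanding eigenvalue of $A_L$ is

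$$\pm\exp[-ikL\theta+LF_*(\theta)]. \tag{10}$$

It must equal $e^{gL}$, so $kh+\operatorname{Re}F_*=g$. In the limit this gives $\gamma_*=g$. The vector $(u_j,u_{j-1})$ follows the expanding direction, so its norm is comparable to a constant times $e^{gj}$. Thus $|\psi_j|+|\psi_{j-1}|$ is of order $L^{-1/2}$ at every site, proving (b).

At any regular height of slope $k$, Eq. (10) also gives $L^{-1}\ln|c_k^{(L)}|=\operatorname{Re}\langle F\rangle+O(e^{-cL})$. The expanding direction is a smooth fixed point of a uniformly contracting graph transform. Replacing $\beta$ by $p/L$ therefore moves it, and the exponent, by $O(|\beta-p/L|)$. This proves Eq. (9).

*Localized energies.* Let $\epsilon=(\gamma_*-g)/10>0$. For a large constant $K$, choose a convergent denominator $q$ with $K\ln L\le q\le C(\ln L)^\tau$. This convergent of $\beta$ is also a convergent of $p/L$. By (A) and (D), there is an even $n$ of order $q$ such that

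$$\|A_n\|_{\rm HS}\ge e^{n(\gamma_*-2\epsilon)} \tag{11}$$

outside a set of phases of length less than $2\pi/L$.

The squared Hilbert-Schmidt norm is a trigonometric polynomial of degree at most $2nd$. The exceptional set therefore consists of at most $2nd$ arcs. Each contains at most one of the $L$ equally spaced phases of the ring. So Eq. (11) holds on the block centered at $j$ for all but $2nd$ sites $j$.

Up to signs, the entries of $A_n$ are the Dirichlet determinants of this block, with or without its endpoints. Choose the largest one. Cramer's rule expresses $u_j$ through the two boundary values. The numerators are determinants of length $n/2+O(1)$, which are bounded by (A). Returning to $\psi$, we obtain

$$|\psi_j|\le C\exp\Big[\frac n2(\gamma_*+\epsilon+g)-n(\gamma_*-2\epsilon)\Big]=Ce^{-5\epsilon n/2}\le\frac1L$$

for large $K$. The exceptional sites carry weight at least $1-1/L$, so $\mathrm{IPR}\ge c(\ln L)^{-\tau}$. ∎

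The branches also have a convergent locator expansion.

**Lemma 1.** *Let $z=e^{-i\theta}$. Suppose that on $\operatorname{Im}\theta=y\ge0$ we have $|W-E|>2$, and that $W-E$ has winding number $k$ in $z$. Then $\gamma(E,\cdot)$ has slope $k$ near $y$, and $\ell_k=\operatorname{Re}\Lambda_k$, where*

$$\Lambda_k=\Big\langle\ln\frac{W-E}{z^k}\Big\rangle-\sum_{n\ge1}\frac1{2n}\sum_{(j_i)}\Big\langle\prod_{i=1}^{2n}\frac1{W(\theta+j_ib)-E}\Big\rangle . \tag{12}$$

*The inner sum runs over closed nearest-neighbor walks of length $2n$ from 0. The $n$th term has modulus at most $(2/\min|W-E|)^{2n}$.*

*Proof.* At $t=0$, write $X=(W-E)(1+Y)$ with $Y=(W-E)^{-1}(S+S^{-1})$ and $\|Y\|<1$. Use multiplicativity in Eq. (5) and expand the trace of $\ln(1+Y)$. This gives $\gamma=ky+\operatorname{Re}\Lambda_k$. By Cauchy's theorem, $\Lambda_k$ is locally independent of $y$. ∎

For large $E$, the winding number changes from 0 to $d$ near $|z|=|E/v_d|^{1/d}$. Lemma 1 then gives

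$$\lambda_a(E)=d^{-1}\ln|E/v_d|+o(1),\qquad1\le a\le d,\quad E\to\infty. \tag{13}$$

## 4. Rigidity of the branches

The AAH model has no ME because its branch $\ell_1=\ln(V/2)$ is constant. We must rule out a similar accident for other potentials. Ordinary analytic continuation does not suffice, since a component of $\Omega_k$ is not known to reach infinity. The next lemma provides a substitute. Its proof uses the subharmonic and multiscale techniques of Refs. [11,15].

**Lemma 2.** *Let $B_E(x)$ be a matrix polynomial in $E$ and $e^{\pm ix}$ with constant nonzero determinant. Suppose that for $\operatorname{Im}E>0$ its exponents are independent of the height $t$ for $|t|\le\ell_0(E)$. Suppose also that, for a fixed $\mu_0\ne0$, the equation*

$$B_E(x)\xi_E(x)=\mu_0\,\xi_E(x+b)$$

*has a nowhere vanishing periodic solution, holomorphic for $E$ in a disc $U$ of the upper half-plane and $x$ in a strip about $\mathbb R$. Then $\ln|\mu_0|$ is a Lyapunov exponent of $B_E$ whenever $\operatorname{Im}E>0$.*

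*Proof.* Rescale $B$ so that $|\mu_0|=1$, and let $D$ be its size. Put $T=B_E-\mu S$. Suppose that 0 is not an exponent at some $E_\infty$ in the upper half-plane. By (A) and (B), the cocycle has an exponential dichotomy there. Hence $T$ is invertible at $E_\infty$, uniformly for $|\mu|=1$.

Join $E_\infty$ to the center of $U$ by a path. We work in a compact neighborhood of the path, on which $\ell_0\ge t_0>0$. By (C),

$$\Phi(E)=\ln\operatorname{Det}T\ge0$$

is continuous and does not depend on $|t|\le t_0$ or on $|\mu|=1$.

In the Fourier basis, $T$ is a banded block matrix and $\mu S$ is diagonal, with entries $\mu e^{ijb}$. For an interval $I$ of $n$ sites, let $T_I$ consist of the columns in $I$ and all rows. Put $\mathcal N_I=\det(T_I^*T_I)^{1/2}$. Then $\mathcal N_{I+j}(\mu)=\mathcal N_I(e^{ijb}\mu)$. By the Cauchy-Binet formula, $\mathcal N_I^2$ is the sum of the squared moduli of the maximal minors. So $\ln\mathcal N_I$ is subharmonic in $E$ and in $\mu$.

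*Step 1: two determinant bounds.* For each $\epsilon>0$ and all large $n$,

$$\mathcal N_I\le e^{n(\Phi+\epsilon)},\qquad\langle\ln\mathcal N_I\rangle_{\arg\mu}\ge n\Phi . \tag{14}$$

The upper bound is uniform in $E$, $|\mu|=1$ and $|t|\le t_0$. It also holds for every minor that uses all columns or all but one.

Indeed, for $0<\eta\le1$, each of these quantities is at most $\eta^{-1}\det(T_I^*T_I+\eta^2)^{1/2}$. By polynomial approximation and unique ergodicity, the logarithm of this expression divided by $n$ converges uniformly to $\frac12\ln\operatorname{Det}(T^*T+\eta^2)$. As $\eta\downarrow0$, that limit decreases to $\Phi$, uniformly by Dini's theorem.

For the lower bound, let $P_I$ be the projection onto $I$. Concavity of the logarithm gives

$$\ln\det(T_I^*T_I+\eta^2)\ge\operatorname{tr}P_I\ln(T^*T+\eta^2)P_I .$$

Average over $\arg\mu$ and let $\eta\downarrow0$.

*Step 2: a resolvent bound forces a large determinant.* We claim that there is $c_1>0$ with the following property. For small $\epsilon$, $\kappa=c_1\epsilon^2$ and large $N=|I|$,

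$$s_{\min}(T_I)\ge e^{-\kappa N}\quad\Longrightarrow\quad\ln\mathcal N_I\ge N(\Phi-\epsilon), \tag{15}$$

where $s_{\min}$ is the least singular value.

Suppose this fails for $I=[1,N]$ at some $|\mu|=1$. Moving $\mu$ by at most $e^{-\kappa N}/N$ increases $\mathcal N_I$ by a factor of at most $(1+1/N)^{DN}\le e^D$. Let $J=\lfloor c_0\epsilon N\rfloor$ and $I'=[1,N+J]$. Hadamard's inequality gives $\mathcal N_{I'}\le C^J\mathcal N_{I+j}$ for $0\le j<J$. For a small constant $c_0$, it follows that

$$\ln\mathcal N_{I'}\le(N+J)\Phi-\epsilon N/2$$

on the $J$ discs of radius $e^{-\kappa N}/N$ centered at $\mu_j=e^{-ijb}\mu$.

Put $\Pi(\zeta)=\prod_j(\zeta-\mu_j)$. The points $\mu_j$ are $cJ^{-\tau}$-separated and have discrepancy $O(J^{-c})$. Koksma's inequality gives, uniformly for $|\zeta|\le2$,

$$\sum_j\ln\max\{|\zeta-\mu_j|,J^{-\tau-1}\}=J\ln^+|\zeta|+o(J).$$

The truncation affects at most one term. Thus $\ln|\Pi|\ge-\kappa N-o(N)$ on the boundaries of the discs, and $\ln|\Pi|\le o(N)$ on the unit circle.

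The function $\ln\mathcal N_{I'}-(2DN/J)\ln|\Pi|$ is subharmonic outside the discs and bounded above at infinity. By the maximum principle, on the whole unit circle

$$\ln\mathcal N_{I'}\le(N+J)\Phi-\frac{\epsilon N}2+\frac{2D\kappa N}{c_0\epsilon}+o(N).$$

For $c_1=c_0/(8D)$ this contradicts the lower bound in Eq. (14).

*Step 3: large determinants give a resolvent bound on a longer interval.* Fix $\delta=t_0/100$. Call an interval $I$ of length $n$ *good* if $\ln\mathcal N_I\ge n(\Phi-\delta)$. Only polynomially many maximal minors are nonzero, so a good interval has one of modulus at least $e^{n(\Phi-2\delta)}$.

Define the weight $\omega$ of a minor as the sum of its row sites minus the sum of its column sites. Moving to height $t$ multiplies the minor by $e^{-t\omega}$. Step 1 at $t=\pm t_0$ therefore bounds it by $e^{n(\Phi+\delta)-t_0|\omega|}$. In particular, the chosen minor has $t_0|\omega|\le3\delta n$.

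Deleting a row at site $i$ and a column at site $j$ changes the weight by $j-i$. By Cramer's rule, the inverse $G$ of the chosen square submatrix satisfies

$$|G_{ji}|\le e^{6\delta n-t_0|i-j|}.$$

Apply $G$ to the chosen rows of $TP_I\xi$. This vector agrees with $T\xi$ on $I$, except near the ends. For $j$ in the middle half of $I$ we get

$$|\xi_j|\le Ce^{6\delta n}\big(\|T\xi\|_\infty+e^{-t_0n/4}\|\xi\|_\infty\big).$$

Now take $n=\lfloor\kappa N/(7\delta)\rfloor$. Cover an interval $I_N$ of length $N$ by the middle halves of $O(\epsilon^{-2})$ intervals of length $n$. If all of them are good, the last term can be absorbed for any $\xi$ supported in $I_N$. Hence $s_{\min}(T_{I_N})\ge e^{-\kappa N}$ for large $N$.

*Step 4: propagation along the path.* Given $\epsilon$, choose $R$ so that $\Phi$ oscillates by at most $\epsilon$ on discs of radius $6R$ centered on the path. Call a point $E_0$ of the path *free* if the following holds for all large $N$: for every interval $I$ of length $N$ and every $|\mu|=1$, some $E$ with $|E-E_0|<R$ satisfies $s_{\min}(T_I)\ge e^{-\kappa N}$. The point $E_\infty$ is free.

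Let $E_0$ be free and let $n=|I|$ be large. By Eqs. (14) and (15), the subharmonic function

$$n^{-1}\ln\mathcal N_I-\Phi(E_0)-2\epsilon$$

is nonpositive for $|E-E_0|<6R$ and is at least $-4\epsilon$ somewhere in $|E-E_0|<R$. It is below $-\delta$ wherever $I$ is not good. By Cartan's estimate, those energies occupy an area of at most $CR^2e^{-c\delta/\epsilon}$ in $|E-E_0|<2R$, with absolute constants.

For the covering in Step 3, the total excluded area is at most $C\epsilon^{-2}e^{-c\delta/\epsilon}R^2$. This is less than $\pi R^2$ for small $\epsilon$. Every disc of radius $R$ centered within $R$ of $E_0$ then contains an energy at which all the intervals are good. By Step 3, every point of the path within $R$ of $E_0$ is free. After finitely many steps, the center of $U$ is free.

However, truncating the Fourier series of $\xi_E$ gives $s_{\min}(T_I)\le Ce^{-c_2N}$ at $\mu=\mu_0$, for $I$ centered at 0 and uniformly near the center of $U$. Choosing $\epsilon$ with $\kappa<c_2$, and $R$ small, gives a contradiction. ∎

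**Proposition 1.** *Let $n_0,\dots,n_d$ be integers with sum zero. Suppose $\sum_kn_k\ell_k$ is constant on a nonempty open set contained in every $\Omega_k$ with $k<d$ and $n_k\ne0$. Then the constant is zero.*

*In particular, $\ell_j$ is nowhere locally constant on $\Omega_j$ for $j<d$, and $\ell_j-\ell_k$ is nowhere locally constant on $\Omega_j\cap\Omega_k$ for $j<k$.*

*Proof.* By conjugation symmetry we may work in a small disc of the upper half-plane. On $\Omega_k$ we have $\lambda_{d-k}>\lambda_{d-k+1}$. By Eq. (7) and (B), the exterior power $B^{(k)}=\wedge^{d-k}\hat A$ has a dominated top direction. Its exponent is $\ell_k-\ell_d$, and the winding in Eq. (4) is zero.

Since $\beta$ is Diophantine, $F-\langle F\rangle$ is an analytic coboundary. Rescaling $e(x)$ gives a nowhere vanishing holomorphic solution of

$$B^{(k)}(x)\xi_k(x)=\mu_k(E)\,\xi_k(x+b),\qquad\ln|\mu_k|=\ell_k-\ell_d .$$

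The covector that equals 1 on $\xi_k$ and vanishes on the invariant complement solves the same equation for the inverse transpose, with multiplier $1/\mu_k$.

Let $B$ be the tensor product over $k<d$ of $|n_k|$ copies of $B^{(k)}$, using the inverse transpose when $n_k<0$. It is polynomial because $\det\hat A=1$, and Eq. (7) makes its exponents independent of $t$. The tensor product of the solutions has multiplier $\prod_k\mu_k^{n_k}$. This holomorphic function has constant modulus, so it is constant.

By Lemma 2, the constant $\sum_kn_k\ell_k$ is an exponent of $B_E$ throughout the upper half-plane. These exponents are a fixed finite list of integer combinations of $\lambda_1,\dots,\lambda_d$. By Eq. (13), each tends to $0$ or $\pm\infty$ as $E\to\infty$. The constant is therefore zero.

The last assertions follow because $\ell_j-\ell_k>0$ off the real axis for $j<k\le d$. ∎

Let $\nu_h=(2\pi)^{-1}\Delta_E\gamma(E,h)$. Since $\gamma=\ell_0$ near infinity, this is a probability measure with compact support.

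**Proposition 2.** *If $\gamma(\cdot,h)$ equals a constant $c>0$ on the support of $\nu_h$, then $W$ is a single harmonic.*

*Proof.* Let $O$ be the unbounded component of the complement of the support, and put $K=\mathbb C\setminus O$. The maximum principle gives $\gamma=c$ on $K$. On $O$, the function $\ell_0-\gamma$ is subharmonic, nonpositive and zero near infinity. Hence $\gamma=\ell_0$ on $\overline O$.

We first show that $c=\ell_d+dh$. Any point with $\gamma=c$ lies in the set $\{E\in\Omega_k:\ell_k=c-kh\}$, where $k$ is the right slope at $h$. By Proposition 1, this set has zero area for $k<d$. The claim follows if $K$ has interior.

If $K$ has no interior, then $\gamma=\ell_0$ everywhere and $K=\Sigma$. At each $E\in\Sigma$ the height 0 is a kink, which forces $h=0$. Since $\Sigma$ is uncountable, some $\ell_k$ equals $c$ at uncountably many real points of $\Omega_k$, and hence on an interval. By conjugation symmetry its normal derivative vanishes there, so it is locally constant. Proposition 1 gives $k=d$, proving the claim.

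On $\partial O$ we now have $\gamma=\ell_0=\ell_d+dh$. By Eq. (6), this forces $\lambda_1=\dots=\lambda_d=h$ there. The nonnegative function

$$d\lambda_1-\sum_{a\le d}\lambda_a=d\lambda_1-\ell_0+\ell_d$$

is subharmonic on $O$. It vanishes on $\partial O$ and, by Eq. (13), at infinity. Thus $\lambda_1=\dots=\lambda_d$ throughout $O$.

Suppose $W$ is not a single harmonic, and let $k$ be the largest index with $0<k<d$ and $v_k\ne0$. Take $E=v_dr^d$ with $r\to\infty$, and put $\zeta=e^{2\pi i/d}$. The $d$ large roots of $W=E$ are

$$z_a=r\zeta^a\Big[1-\frac{v_k}{d\,v_d}\,\zeta^{ak}r^{k-d}+o(r^{k-d})\Big].$$

The numbers $\operatorname{Re}\zeta^{ak}$ are not all equal. So some circle $|z|=e^y$ separates these roots while staying at distance at least $c'r^{k-d+1}$ from each. On that circle $|W-E|\ge c''r^k>2$, and the winding number lies strictly between 0 and $d$. Lemma 1 then gives $\lambda_d<y<\lambda_1$, a contradiction. ∎

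## 5. The intermediate phase

Define

$$\nu=\frac1{2\pi}\Delta_E\max\{\gamma(E,h),g\},\qquad f=\nu\{\gamma>g\}=\nu_h\{\gamma>g\}.$$

This form of the density of states is familiar from random nonreciprocal chains [16]. Eigenvalues are counted with algebraic multiplicity.

**Theorem 2.**

*(a) If $g\ne\ell_d+dh$, the normalized eigenvalue distribution of $H$ converges weakly to $\nu$.*

*(b) Fix $W$ and $s\ne\ell_d$, and let $g=h+s>0$. For all but countably many $h$, the set $\mathcal M$ is at most countable. A fraction $f$ of the eigenstates then has $\Gamma\to0$, and a fraction $1-f$ has $\Gamma\to1$.*

*(c) Fix any $\{\alpha_m\}$ for which $W$ is not a single harmonic. For every $g>0$ and $h\ge0$, there is an open interval of $V$ on which $0<f<1$.*

*(d) For such $\{\alpha_m\}$, fix any real $s$ and let $g=h+s>0$. For $h=0$ and for all but countably many $h>0$, there is an open interval of $V$ on which states with $\Gamma\to0$ and states with $\Gamma\to1$ both occur in positive fractions.*

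*(e) If $W$ is a single harmonic, all states have $\Gamma\to0$ when $\ell_d+dh>g$, and all have $\Gamma\to1$ when $\ell_d+dh<g$.*

*Proof.* (a) By Proposition 1, the set $\{\gamma=g\}$ and the set of nonreal irregular energies lie in countably many level sets of nonconstant harmonic functions. Both have zero area.

Consider $L^{-1}\ln|\det(E-H)|$. Where $\gamma<g$, it tends to $g$ by Eq. (3) and (A). At regular energies with $\gamma>g$, it tends to $\gamma$ by Eq. (10). These subharmonic functions are locally bounded above and converge almost everywhere, so they converge in $L^1_{\rm loc}$. Taking Laplacians proves (a).

(b) For $h>0$, eliminating $h$ from Eq. (8) gives

$$(k-1)\ell_j-(j-1)\ell_k-(k-j)\ell_d=(k-j)(s-\ell_d),\qquad h=\frac{\ell_j-\ell_k}{k-j}. \tag{16}$$

In the first equation, the coefficients on the left sum to zero and the right side is nonzero. By Proposition 1, it holds on no open subset of $\Omega_j\cap\Omega_k$. Its solutions there form countably many analytic arcs and points, independent of $h$.

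On each arc, $(\ell_j-\ell_k)/(k-j)$ is either constant or takes each value at most countably often. Exclude the constant values, $h=0$, and the one solution of $h+s=\ell_d+dh$. For every remaining $h$, the set $\mathcal M$ is countable.

The measure $\nu$ has no atoms because its potential is continuous. Hence $\nu(\mathcal M)=0$, and part (a) and Theorem 1 give the stated fractions.

(c) Put $\gamma_{\min}(V)=\min_E\gamma(E,h)$. This function is continuous and vanishes at $V=0$. It tends to infinity because $\gamma\ge\ell_d+dh$. By the minimum principle, the minimum is attained on the support of $\nu_h$.

Let $V_*$ be the least $V$ with $\gamma_{\min}=g$. By Proposition 2, at $V_*$ there is a disc of positive $\nu_h$-mass on whose closure $\gamma>g$. Both properties persist for nearby $V$, since $\gamma$ is continuous and $\nu_h$ is therefore weakly continuous. So $f>0$ near $V_*$. For $V<V_*$, the open set $\{\gamma<g\}$ also meets the support, so $f<1$.

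(d) Discard the exceptional values of $h$ in (b) for all rational $V$ with $\ell_d\ne s$. This removes a countable set. For any other $h$, choose such a rational $V$ in the interval found in (c). Since $\nu\{\gamma=g\}=1-f>0$ and $\nu(\mathcal M)=0$, there is a regular energy with $\gamma=g$. If $h=0$, any nonreal boundary point of the bounded open set $\{\gamma<g\}$ is such an energy.

The slope at this energy is less than $d$, because $g>\gamma_{\min}\ge\ell_d+dh$. By Proposition 1, the harmonic function $\gamma-g$ changes sign on a small closed disc of regular energies. This persists for nearby $V$. Then $\max\{\gamma,g\}$ is not harmonic on the disc, so the disc has positive $\nu$-mass. Its eigenstates have $\Gamma\to1$ by Theorem 1. Since $f>0$, a positive fraction of states also has $\Gamma\to0$.

(e) Applying Eq. (6) with degree one and frequency $d\beta$ gives $\gamma(E,y)=\max\{\ell_0,\ell_d+d|y|\}$. If $\ell_d+dh>g$, then $\gamma>g$ everywhere. If $\ell_d+dh<g$, every energy with $\gamma\ge g$ is regular. Theorem 1 covers both cases. ∎

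The setting of Ref. [4] is $s=0$. There Eq. (16) places the MEs on the curves $(k-1)\ell_j=(j-1)\ell_k$, which do not depend on $h$. This is the exact counterpart of the absence of $h$ from Eq. (1).

The existence of MEs does depend on $h$. At $g=h$, Herman's bound $\gamma\ge\ell_d+dh$ and Theorem 1 show that all states are localized once $V|\alpha_M|e^{Mh}>2^{M+1}$.

## 6. Comparison with the mobility edge ansatz

Put

$$\bar\alpha=\max_m|\alpha_m|^{1/m},\qquad\sigma=\alpha_2-\alpha_1^2,\qquad\rho=\alpha_3-2\alpha_1\alpha_2+\alpha_1^3 .$$

Both $\sigma$ and $\rho$ vanish for the GPD coefficients $\alpha_m=\alpha^m$.

**Theorem 3.** *Fix any $g=h>0$. For sufficiently small $\bar\alpha>0$ and $1\le V\le3$,*

$$\mathcal M=\{E:\ \ell_0(E)=h,\ \operatorname{Re}\Lambda_1(E)=0\},$$

*where $\Lambda_1$ is the convergent series (12). This set is finite, and it is nonempty for an open interval of $V$. Its points satisfy, uniformly in $M$,*

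$$\Big|V+\alpha_1E+\frac{\sigma E^2}V+\frac{(\rho-\alpha_1\sigma)E^3}{V^2}\Big|=2-2\cos^2(\pi\beta)\big[\sigma+(\rho\cos2\pi\beta-\alpha_1\sigma)E_R\big]+O(\bar\alpha^4). \tag{17}$$

*Proof.* By the Thouless formula, $\{\ell_0\le h\}$ lies in a fixed compact subset of a large disc $\mathcal D$. At the height $y$ with $\cosh y=1/(4\bar\alpha)$ we have $|Q-1|\le1/3$. For $E\in\mathcal D$, the function $W-E$ then has winding number one and modulus at least $c/\bar\alpha$. Since $y>h$, Lemma 1 gives $\gamma(E,h)=\max\{\ell_0,\ell_1+h\}$ on $\mathcal D$. This identifies $\mathcal M$.

By Proposition 1, $\ell_1$ is a nonconstant harmonic function on $\mathcal D$. Its zero curves cannot close or end, so they leave every compact subset of $\mathcal D$. The function $\ell_0$ is harmonic near each point of $\mathcal M$. If $\mathcal M$ had an accumulation point, the identity $\ell_0=h$ would continue along a whole zero curve, which is impossible. So $\mathcal M$ is finite.

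The critical AAH model has $\ell_0(0)=0$, and $\ell_1=\ln(V/2)+O(\bar\alpha)$. Thus some $V=2+O(\bar\alpha)$ gives $\ell_1(0)=0$ and $\ell_0(0)<h$. A zero of $\ell_1$ near 0 persists for nearby $V$. The zero curve through it must cross $\ell_0=h$, so $\mathcal M$ is nonempty.

It remains to expand Eq. (12). Its terms with $n\ge2$ contribute $O(\bar\alpha^4)$. Put $x=\cos\theta$, $w(x)=xQ(x)$ and $\eta=E/V$, and let $x_0$ be the root of $w=\eta$ near $\eta$. From

$$1/w=1/x-\alpha_1-\sigma x-\rho x^2-\cdots$$

we obtain

$$Q(x_0)=1+\alpha_1\eta+\sigma\eta^2+(\rho-\alpha_1\sigma)\eta^3+O(\bar\alpha^4),$$

$$w-\eta=(x-x_0)Q(x)Q(x_0)\,[1+\sigma xx_0+\rho xx_0(x+x_0)+\cdots].$$

We have $\langle\ln[(x-x_0)/z]\rangle=-\ln2$. The other averages can be moved to real $\theta$. The first term of Eq. (12) is therefore

$$\ln\frac{VQ(x_0)}2+\frac\sigma2+\frac{\alpha_1^2}4+\frac{\rho\eta}2+O(\bar\alpha^4). \tag{18}$$

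For the term $n=1$, write

$$\frac1{w-\eta}=\frac1{w'(x_0)(x-x_0)}+\sum_{k\ge0}r_kx^k,\qquad r_k=O(\bar\alpha^{k+1}).$$

Expanding in powers of $\eta/w$ gives

$$r_0=-\alpha_1+(\alpha_1^2-2\sigma)\eta+O(\bar\alpha^3),\quad r_1=-\sigma+2(\alpha_1\sigma-\rho)\eta+O(\bar\alpha^4),\quad r_2=-\rho+O(\bar\alpha^4).$$

Use $(x-x_0)^{-1}=2z^{-1}+4x_0z^{-2}+\cdots$ and extract the constant term in $z$. Up to $O(\bar\alpha^4)$, the quantity subtracted from Eq. (18) is

$$\frac1{V^2}\Big[r_0^2+\frac{2(r_1\cos b+r_2x_0\cos2b)}{w'(x_0)}\Big]$$

$$=\frac1{V^2}\Big\{\alpha_1^2-2\sigma\cos b+\eta\big[4\alpha_1\sigma(1+2\cos b)-2\alpha_1^3-2\rho(2\cos b+\cos2b)\big]\Big\}.$$

On $\operatorname{Re}\Lambda_1=0$ we have $V=2-\alpha_1E_R+O(\bar\alpha^2)$. Substituting this in the correction terms yields

$$\ln\frac{|VQ(x_0)|}2+\frac{1+\cos b}2\big[\sigma+(\rho\cos b-\alpha_1\sigma)E_R\big]=O(\bar\alpha^4),$$

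which is Eq. (17). ∎

For $\sigma=\rho=0$, Eq. (17) reduces to the GPD circle $|V+\alpha_1E|=2$ within its error. In general, solving it to second order gives

$$\frac2V=1+\frac{\alpha_1E_R}2+\frac{\alpha_2E_R^2}4+(\alpha_2-\alpha_1^2)\cos^2(\pi\beta)+\frac{3\alpha_1^2-2\alpha_2}8E_I^2+O(\bar\alpha^3). \tag{19}$$

The first three terms are the ansatz (1). It omits a frequency-dependent shift and a dependence on $E_I$, both already linear in $\alpha_2$. For the golden mean, $\cos^2(\pi\beta)\approx0.13$. This small factor explains why the ansatz is accurate for weak duality breaking when the ME is close to the real axis.

## 7. Conclusion and outlook

For polynomial quasiperiodic potentials with $g\ne0$, we have obtained exact ME equations and proved that they separate states of fractal dimension 0 from states of fractal dimension 1. An energy-independent transition occurs only for a single harmonic. Every other potential in the class has an intermediate regime, however large its coefficients are.

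Some questions remain open. At the countably many exceptional $h$ in Theorem 2(d), we prove $0<f<1$, but we do not exclude that the states with $\gamma=g$ are critical rather than extended. For large $\alpha_m$, we do not determine whether the two families of states meet at points of $\mathcal M$ or are separated by spectral gaps. The Hermitian limit, Liouville frequencies and wave-packet dynamics are not treated.
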